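\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BN}{\mathit{BN}}
\newcommand{\aBN}{\widetilde{\mathit{BN}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\co}[1]{\langle #1\rangle}
\newcommand{\ent}[3]{\langle #1\,|\,#2\,|\,#3\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{Fixing the signs in Khovanov homology by locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

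\begin{abstract}
Sano showed that Bar-Natan's cobordism maps lose their sign ambiguity once the map of each elementary cobordism is multiplied by a suitable sign. His proof follows Lee's canonical classes through the formulas for the Reidemeister maps. We give a simpler proof that uses none of these formulas. It is enough to know that a Reidemeister map is a homotopy equivalence and that it is the identity outside a disk.
\end{abstract}

\section{Introduction}

A link cobordism in $\RR^3\times[0,1]$ induces a map on Khovanov homology \cite{Kho00}. Up to an overall sign, this map depends only on the isotopy class of the cobordism rel boundary. This is due to Jacobsson \cite{Jac04}, Khovanov \cite{Kho06a} and Bar-Natan \cite{BN05}, whose version holds already for formal complexes of smoothings.

Caprau \cite{Cap08}, Clark--Morrison--Walker \cite{CMW09}, Blanchet \cite{Bla10}, Vogel \cite{Vog20} and Beliakova--Hogancamp--Putyra--Wehrli \cite{BHPW23} removed the ambiguity by enriching the construction; see \cite{Ham26} for a recent account of Blanchet's method. Sano \cite{San21} found that the original construction suffices. The purpose of this note is to give a simpler proof of his theorem.

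\begin{theorem}[Sano]\label{thm:main}
There is a sign $\co{T}\in\{\pm1\}$ for each elementary cobordism $T$ with the following property. The functor
\[
  \aBN\colon \mathit{Cob}^4(\emptyset)\to \mathit{Kob}(\emptyset)
\]
obtained from Bar-Natan's functor $\BN$ by replacing each $\BN(T)$ with $\co{T}\BN(T)$ sends cobordisms that are isotopic rel boundary to chain homotopic morphisms.
\end{theorem}

The theory $H_{h,t}(-;R)$ of \cite{Kho06b} is obtained from $\BN$ by applying an additive functor and taking homology, so we get the following.

\begin{corollary}
With these signs, $H_{h,t}(-;R)$ is strictly functorial under link cobordisms, for every commutative ring $R$ and all $h,t\in R$. In particular this holds for the theories of Khovanov, Lee and Bar-Natan.
\end{corollary}

As in \cite{San21}, the sign $\co{T}$ is the coefficient with which $T$ carries one canonical class to another in the theory $(R,h,t)=(\ZZ,1,0)$. The work lies in showing that these coefficients are $\pm1$ and that they multiply under composition. Sano does this by computing the images of the canonical classes under each Reidemeister map. He imports the computations of \cite[Appendix A]{San20}, and treats Bar-Natan's third map by a further division into cases, according to the orientations of the strands and the way they are joined outside the move. The proofs of the corresponding statements in \cite[Section 3]{Ras05} and \cite[Appendix A]{SS22} also go move by move.

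We replace all of these computations by one observation. A canonical class is determined by its colors outside the disk of a Reidemeister move, and the map of the move cannot change those colors. The class therefore goes to a multiple of the corresponding class. Since the map is invertible over $\ZZ$, the multiple is $\pm1$. The argument is the same for all three moves and all orientations.

Our only inputs are Bar-Natan's construction, his theorem up to sign, and the movie move theorem of Carter and Saito, all of which \cite{San21} also uses. No result of \cite{San20,San21} is needed. Several of the ideas, however, are borrowed. The normalization is Sano's, and the use of a Lee-type deformation to determine signs goes back to Blanchet \cite{Bla10}. The proof of Proposition~\ref{prop:basis} is Wehrli's \cite[Section 4]{Weh04}; see also \cite{BM06}. The sum over intermediate sublinks in Proposition~\ref{prop:mult} is Rasmussen's sum over orientations \cite{Ras05}. That local maps respect idempotent colorings is familiar from deformed $\mathfrak{sl}_N$ homology \cite{RW16,ETW18}. Our contribution is to notice that this locality makes the Reidemeister computations unnecessary.

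The same argument recovers Sano's evaluation of closed surfaces, which refines results of Rasmussen \cite{Ras05} and Tanaka \cite{Tan05}.

\begin{theorem}[Sano]\label{thm:closed}
Let $S\subset\RR^4$ be a closed connected oriented surface of genus $g$. In the universal theory $H_{h,t}(-;\ZZ[h,t])$, the adjusted map of $S$ is multiplication by $2(h^2+4t)^{(g-1)/2}$ if $g$ is odd, and is zero if $g$ is even.
\end{theorem}

Section~\ref{sec:prelim} states the quoted results and constructs the canonical classes. The signs are chosen in Section~\ref{sec:signs}, and the two theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Links and link cobordisms are smooth and oriented. The objects of $\mathit{Cob}^4(\emptyset)$ are link diagrams in the plane. Its morphisms are generic cobordisms in $\RR^3\times[0,1]$, presented as \emph{movies} $S=T_n\circ\dots\circ T_1$. Each $T_i$ is an \emph{elementary cobordism}: a planar isotopy, a Reidemeister move, or a Morse move (a birth, death or saddle). Each Reidemeister or Morse move takes place in a disk $B$ in the plane.

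The category $\mathit{Kob}(\emptyset)$ consists of complexes of formal sums of smoothings. Maps between such sums are matrices of integral combinations of cobordisms, modulo Bar-Natan's local relations. The complex $\BN(D)$ is the cube of smoothings of $D$, with signed saddles as its differential, and $\BN(S)=\BN(T_n)\circ\dots\circ\BN(T_1)$. We need only the following features of the maps $\BN(T)$ \cite[Sections 4.3, 5 and 8.1]{BN05}.
\begin{itemize}
\item For a Reidemeister move, $\BN(T)$ is a homotopy equivalence, and its matrix entries are combinations of cobordisms that are products outside $B$.
\item For a Morse move or a planar isotopy, $\BN(T)$ performs that move or isotopy on each smoothing.
\end{itemize}
Renumbering the crossings multiplies each smoothing by a sign. We count renumberings among the planar isotopies.

\begin{proposition}[{Bar-Natan \cite[Theorem 4]{BN05}}]\label{prop:BN}
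If $S$ and $S'$ are isotopic rel boundary, then $\BN(S)\simeq\pm\BN(S')$.
\end{proposition}

\begin{proposition}[Carter--Saito \cite{CS93}]\label{prop:CS}
Two movies that are isotopic rel boundary are related by finitely many steps, each replacing a clip (a run of consecutive elementary cobordisms) by an isotopic clip. Apart from changes by planar isotopy, each step is a version of one of the fifteen movie moves, or exchanges the order of two moves in disjoint disks.
\end{proposition}

\begin{remark}\label{rem:closed}
None of these clips has a closed component. Indeed, a closed component needs both a birth and a death. No side of any of the fifteen moves contains both, and a birth and a death in disjoint disks involve different circles.
\end{remark}

Let $\F_{h,t}$ be the TQFT of the Frobenius algebra $R[X]/(X^2-hX-t)$ with counit $\epsilon(1)=0$, $\epsilon(X)=1$. It respects the local relations, and $H_{h,t}(-;R)$ is the homology of $\F_{h,t}\circ\BN$ \cite{Kho06b}. From now on we take $(R,h,t)=(\ZZ,1,0)$ and write $\F$, $C(D)$ and $H(D)$ for the TQFT, the complex and its homology. The algebra has a basis of two \emph{colors}, $\ba=X$ and $\bb=X-1$, in which
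\begin{equation}\label{eq:frob}
\begin{gathered}
 \iota(1)=\ba-\bb,\qquad \epsilon(\ba)=\epsilon(\bb)=1,\qquad
 \Delta(\ba)=\ba\otimes\ba,\qquad \Delta(\bb)=\bb\otimes\bb,\\
 m(\ba\otimes\ba)=\ba,\qquad m(\bb\otimes\bb)=-\bb,\qquad
 m(\ba\otimes\bb)=m(\bb\otimes\ba)=0.
\end{gathered}
\end{equation}
Thus $C(D)$ has a basis of \emph{states}, that is, smoothings of $D$ with a color on each circle. By \eqref{eq:frob} the Frobenius algebra is the direct sum of $\ZZ\ba$ and $\ZZ\bb$. So if a state $y$ occurs in $\F(\Sigma)(x)$, each component of the cobordism $\Sigma$ has a single color on its boundary. In particular,
\begin{equation}\label{eq:local}
 \text{$x$ and $y$ have the same colors wherever $\Sigma$ is a product.}
\end{equation}

The \emph{edges} of $D$ are the pieces left when the double points are deleted from its projection. Every state colors the edges. Call a coloring of the edges \emph{alternating} if the color changes each time a strand passes through a crossing. Such a coloring comes from exactly one state, since at each crossing exactly one smoothing joins ends of equal color.

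\begin{definition}
Shade the regions of $D$ like a chessboard, leaving the unbounded region white. The \emph{standard coloring} gives an edge the color $\ba$ if the region on its left is shaded, and $\bb$ otherwise. For a sublink $U$ of $D$, possibly empty, let $\alpha_U$ be the state whose coloring is the standard one with $\ba$ and $\bb$ exchanged along $U$. Put $\alpha(D)=\alpha_\emptyset$.
\end{definition}

The standard coloring is alternating. Along any component, two alternating colorings either agree everywhere or differ everywhere. Hence the $\alpha_U$ are exactly the states with alternating colorings. They are the canonical cycles of Lee \cite{Lee05}.

\begin{proposition}[Lee, Wehrli]\label{prop:basis}
The complex $C(D)$ is the direct sum of the subcomplexes $\ZZ\alpha_U$ and an acyclic subcomplex spanned by the other states. In particular, the classes $[\alpha_U]$ form a basis of $H(D)$.
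\end{proposition}

\begin{proof}
By \eqref{eq:local} the differential preserves the coloring of the edges, so $C(D)$ splits as a direct sum over colorings. The alternating colorings contribute the summands $\ZZ\alpha_U$. If the coloring of a state is not alternating, two opposite ends at some crossing have the same color. The smoothing joins them to the other two ends, so all four have that color. The summand of this coloring is the cone of the saddle map at that crossing. By \eqref{eq:frob} this map is a bijection on states up to sign, so its cone is acyclic.
\end{proof}

For a movie $S\colon D\to D'$, let $\ent{V}{S}{U}\in\ZZ$ be the matrix entry from $[\alpha_U]$ to $[\alpha_V]$ of the map $H(D)\to H(D')$ induced by $\BN(S)$. By Proposition~\ref{prop:basis} it is also the coefficient of the state $\alpha_V$ in the image of $\alpha_U$. We abbreviate
\[
  \co{S}=\ent{\emptyset}{S}{\emptyset}.
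\]

\section{Choosing the signs}\label{sec:signs}

A Reidemeister or Morse move changes neither the orientation nor the shading outside its disk $B$. The standard colorings before and after the move therefore agree outside $B$.

\begin{lemma}\label{lem:local}
Let $T\colon D\to D'$ be elementary. If $\ent{V}{T}{U}\neq0$, then some union of components of $T$ meets $D$ in $U$ and $D'$ in $V$.
\end{lemma}

\begin{proof}
This is clear for a planar isotopy. In the other cases, \eqref{eq:local} shows that $\alpha_U$ and $\alpha_V$ have the same colors outside $B$. So do the standard colorings, and hence $U$ and $V$ coincide outside $B$.

Mark $U$, $V$, and the product surface between them over the outside of $B$. The part of $T$ over $B$ is a disjoint union of disks. Being marked is a locally constant condition on the boundary circle of each disk, so that circle is either entirely marked or entirely unmarked. Mark the disks with marked boundary. The marked set is the required union of components.
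\end{proof}

\subsection{Reidemeister moves}

\begin{proposition}\label{prop:R}
If $T\colon D\to D'$ is a Reidemeister move or a planar isotopy, then $\co{T}=\pm1$.
\end{proposition}

\begin{proof}
Every component of $T$ meets $D$, so Lemma~\ref{lem:local} gives $\ent{V}{T}{\emptyset}=0$ for $V\neq\emptyset$. Thus $[\alpha(D)]$ is sent to $\co{T}[\alpha(D')]$. An isomorphism of free abelian groups sends a basis element to a primitive element, so $\co{T}=\pm1$.
\end{proof}

\subsection{Morse moves}

\begin{proposition}\label{prop:M}
If $T\colon D\to D'$ is a Morse move, then $\co{T}=\pm1$.
\end{proposition}

\begin{proof}
The states $\alpha(D)$ and $\alpha(D')$ agree outside $B$. For a birth, $\co{T}$ is the coefficient of one color in $\iota(1)$, and for a death it is the value of $\epsilon$ on one color. For a saddle, the arcs of $D$ and $D'$ in $B$ join the four endpoints in a cycle, so all four have the same color. Then $\co{T}$ is the coefficient of a merge or a split of circles of that color. All these numbers are $\pm1$ by \eqref{eq:frob}.
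\end{proof}

\subsection{Composite cobordisms}

We can now define $\aBN(T)=\co{T}\BN(T)$ for elementary $T$, and extend to movies by composition.

\begin{proposition}\label{prop:mult}
If $S\colon D\to D'$ has no closed components, then the map induced by $\aBN(S)$ sends $[\alpha(D)]$ to a class in which $[\alpha(D')]$ has coefficient $1$.
\end{proposition}

\begin{proof}
Write $S=T_n\circ\dots\circ T_1$ with $T_i\colon D_{i-1}\to D_i$. By matrix multiplication, the coefficient is
\begin{equation}\label{eq:sum}
  \sum_{U_1,\dots,U_{n-1}}\ \prod_{i=1}^n \co{T_i}\,\ent{U_i}{T_i}{U_{i-1}},
\end{equation}
where $U_i$ runs over the sublinks of $D_i$ and $U_0=U_n=\emptyset$. For a nonzero term, the surfaces given by Lemma~\ref{lem:local} glue to a union $W$ of components of $S$ that meets each $D_i$ in $U_i$. It misses $D$ and $D'$, so it is closed, and hence empty. The only remaining term is $\prod_i\co{T_i}^2=1$.
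\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Chain homotopy is preserved by composition. By Proposition~\ref{prop:CS} and Remark~\ref{rem:closed}, it therefore suffices to treat isotopic movies $S,S'\colon D\to D'$ without closed components. Proposition~\ref{prop:BN} gives $\aBN(S)\simeq\eta\,\aBN(S')$ in $\mathit{Kob}(\emptyset)$ for some $\eta\in\{\pm1\}$. Apply $\F$, pass to homology, and take the coefficient of $[\alpha(D')]$ in the image of $[\alpha(D)]$. By Proposition~\ref{prop:mult} this gives $1=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Present $S$ as a movie from the empty diagram to itself, and put $\delta=h^2+4t$. Each $\BN(T)$ is homogeneous of degree $\chi(T)$ \cite[Sections 6 and 8]{BN05}. So every closed surface $\Sigma$ that arises on multiplying out $\aBN(S)$ has $\chi(\Sigma)=\chi(S)=2-2g$.

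A handle acts as multiplication by $2X-h$, whose square is $\delta$. Thus $\F_{h,t}$ sends a connected surface of genus $k$ to $\epsilon((2X-h)^k)$, which is $2\delta^{(k-1)/2}$ for odd $k$ and $0$ for even $k$. It follows that the map of $S$ is zero for even $g$, and is $N\delta^{(g-1)/2}$ with $N\in\ZZ$ for odd $g$.

Let $g$ be odd. Setting $(h,t)=(1,0)$ shows that $N$ is the sum \eqref{eq:sum}. Now there are two terms, from $W=\emptyset$ and $W=S$. The first is $1$, and the second is obtained from it by exchanging $\ba$ and $\bb$ in every state. By \eqref{eq:frob}, this exchange negates $\iota$ and $m$ and preserves $\epsilon$ and $\Delta$. Whenever a closed surface $\Sigma$ is composed of these four operations, we have $\#\iota+\#\Delta=\#m+\#\epsilon$, and so $\#\iota-\#m=\chi(\Sigma)/2=1-g$. This number is even, so the exchange leaves the contribution of each $\Sigma$ unchanged. Hence the second term is also $1$, and $N=2$.
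\end{proof}

\end{document}
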